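\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Explicit Nonuniform Codes Achieving the Capacity of the Z-Channel with Linear-Time List Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonuniform code for the Z-channel must protect each codeword against a number of $1\rightarrow0$ errors that depends on its weight. Zhou, Jiang and Bruck raised the possibility that such codes reach the Shannon capacity, and left their efficient construction open. A classical argument rules out the first for unique decoding. We show that both goals can be met once the decoder may output a list of constant size. For every crossover probability $p$ and every $\eps>0$, we construct, deterministically and in polynomial time, binary codes whose rate is within $\eps$ of the capacity and which are list decodable in linear time when an adversary turns any fraction $p$ of the ones into zeros. The construction attains the optimal rate for every relative weight and every error budget, and it attains the sphere-packing exponent for random errors. It rests on splitting the channel into many layers that the adversary cannot damage separately, and on placing outer codes diagonally across the layers. We extend it to channels with a small fraction of $0\rightarrow1$ errors and to multilevel cells.
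\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} many memories a stored $1$ can decay to a $0$, while the opposite transition is rare or impossible. The model for this behavior is the Z-channel. If its crossover probability is $p$, a word of weight $w$ suffers about $pw$ errors, so light words need less protection than heavy ones. For this reason Zhou, Jiang and Bruck \cite{ZJB} introduced \emph{nonuniform codes}, in which a codeword of weight $w$ has to withstand every pattern of $t_{\downarrow}(w)\approx pw$ errors. They proved that the asymptotic rate of such a code is at most
\begin{equation}\label{eq:CZ}
C_Z(p)=\max_{0\le\theta\le1}\big[H((1-p)\theta)-\theta H(p)\big],
\end{equation}
which is the Shannon capacity of the channel. They suggested that this rate might be attainable, and they closed with the problem of constructing simple and efficient nonuniform codes.

Codes for asymmetric errors have a long history \cite{Varshamov,Klove}. When the number of errors is linear in the length, unique decoding gains nothing in rate from the asymmetry \cite{Bassalygo}, and it cannot reach (\ref{eq:CZ}); we recall the reason in Section~\ref{sec:basic}. The picture changes if the decoder may return a short list. List decoding for the Z-channel was studied by Zhang, Budkuley and Jaggi \cite{ZBJ}, by Lebedev, Lebedev and Polyanskii \cite{LLP}, and by Polyanskii and Zhang \cite{PZ}. The best rate for large lists is known from these works. It is obtained by random coding, which yields neither an explicit code nor an efficient decoder.

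Over large alphabets there are explicit codes that are efficiently list decodable up to capacity \cite{GR08,GW,KRSW}. Binary codes are usually derived from them by concatenation, and this loses rate: for symmetric errors, multilevel concatenation leads to the Blokh--Zyablov bound \cite{BZ,GR09}, which is strictly below capacity. Binary list decoding up to capacity has recently been achieved in subexponential time \cite{Subexp}, and efficiently with the help of feedback \cite{Joshi}. To our knowledge, no explicit family of binary codes was known to reach the list-decoding capacity with a polynomial-time decoder against a constant fraction of worst-case bit flips, whether symmetric or asymmetric.

In this paper we give such a family for asymmetric errors. For every $0<p<1$ and $\eps>0$ we construct nonuniform codes of rate at least $C_Z(p)-\eps$, with a list size that does not depend on the length $n$. The construction, the encoder and the decoder are deterministic, and they run in time $O(n^3)$, $O(n^2)$ and $O(n)$, respectively. The same holds, at the corresponding optimal rate, for any continuous dependence of the error budget on the weight (Theorems~\ref{thm:main} and~\ref{thm:nonuniform}).

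Concatenation loses rate because the adversary decides how to divide the errors among the inner blocks. A weak inner code fails against an even division, and a strong one wastes its redundancy against an uneven one. We remove the loss in two steps. First, we build each inner block gradually, starting from the all-one word and clearing a few bits in each of many layers. A $1$ that survives the channel was present in \emph{every} layer. Hence the information that a block gives about each of its layers is governed by a single number, the weight of the received block, and the adversary cannot harm one layer while sparing another. Second, we place the outer codewords diagonally across the layers. Each outer codeword then collects from each block an amount of information that matches the quality of that block. The total is smallest for the even division, and there it equals the capacity.

Splitting an input into successively decoded layers is a standard idea \cite{BZ,GRUW}. Diagonal layering was introduced by Foschini \cite{Foschini} for fading channels, and a staircase of the same kind underlies the universal polar codes of Hassani and Urbanke \cite{HU}. Those schemes rely on a random channel that stays the same from one layer to the next. What is new here is an inner code that forces an adversary to behave in this way. Our outer codes are those of Hemenway and Wootters \cite{HW} in a slightly different form, and folded Reed--Solomon codes \cite{GR08,GW,KRSW}.

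\begin{Example}
For $p=1/2$ the maximum in (\ref{eq:CZ}) is attained at $\theta=2/5$ and equals $\log(5/4)$. We obtain an explicit family of $(5/4-\eps)^n$ subsets of an $n$-set, each of size $2n/5$, such that any $n/5$ points lie in a bounded number of members. These members can be identified from the $n/5$ points in time $O(n)$.\hfill$\square$
\end{Example}

Logarithms are to base $2$, and $H$ is the binary entropy function. We identify a binary word with its support, so that $\mathbf y$ results from $\mathbf x$ by $1\rightarrow0$ errors exactly when $\mathbf y\subseteq\mathbf x$. Running times refer to a random-access machine with words of $O(\log n)$ bits. The main symbols are
$$\begin{array}{lcl}
\theta && \textrm{the relative weight of a codeword}\\
\kappa && \textrm{the least relative weight that survives}\\
L && \textrm{the size of the output list}\\
N,\ m && \textrm{the number and the length of the blocks}\\
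T,\ I && \textrm{the number of layers, and of symbols per layer.}
\end{array}$$

Section~\ref{sec:basic} gives the definitions and the upper bounds. Section~\ref{sec:diagonal} presents the construction and its decoder, and Section~\ref{sec:outer} supplies the outer codes. The main theorems are proved in Section~\ref{sec:asymptotic}. Section~\ref{sec:extension} treats errors in both directions and multilevel cells, and Section~\ref{sec:conclusion} concludes.

\section{Basic Properties and Upper Bounds}\label{sec:basic}

Given a function $t_\downarrow$ with $0\le t_\downarrow(w)\le w$, the ball of a word $\mathbf x\subseteq[n]$ is
$$\mathcal B(\mathbf x)=\{\mathbf y\subseteq\mathbf x:\ |\mathbf y|\ge|\mathbf x|-t_\downarrow(|\mathbf x|)\}.$$
A code is \emph{$L$-list decodable against $t_\downarrow$ errors} if every word lies in the balls of at most $L$ codewords. For $L=1$ these are the nonuniform codes of \cite{ZJB}. An \emph{$(n,w,k,L)$-code} is a family of $w$-subsets of $[n]$ such that every $k$-set lies in at most $L$ of them. The codewords of weight $w$ in an $L$-list decodable code form an $(n,w,w-t_\downarrow(w),L)$-code.

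For $0\le\kappa\le\theta\le1$ let
$$R(\theta,\kappa)=H(\kappa)-\theta H(\kappa/\theta),$$
with $R(0,0)=0$. This function is continuous. Let
$$c(u,v)=\log\frac{u}{u-v}\quad\textrm{for }0\le v<u,$$
and let $c(u,v)=\infty$ for $v\ge u$. The derivative of $uH(\kappa/u)$ with respect to $u$ is $c(u,\kappa)$. Therefore, for $\kappa<\theta$,
\begin{equation}\label{eq:integral}
R(\theta,\kappa)=\int_\theta^1c(u,\kappa)\,du .
\end{equation}
In particular, $R(\theta,\kappa)$ is strictly increasing in $\kappa$ when $\theta<1$.

The bounds in this section follow from the classical arguments of Elias and Bassalygo \cite{Bassalygo} and of Blinovsky \cite{Blinovsky}; see \cite{PZ} for the Z-channel. We include them because they show in what sense the construction is optimal.

\begin{Lemma}\label{lem:upper}
Every $(n,w,k,L)$-code $C$ satisfies
\begin{equation}\label{eq:count}
|C|\le L\binom nk\Big/\binom wk .
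\end{equation}
If $k<w$, let $\beta=\frac{w-k}{n-k}$ and $j=\min\{k,\lfloor\frac12(n-k)\beta^{L+1}\rfloor\}$. Then
\begin{equation}\label{eq:elias}
|C|\le\frac{2n(L+1)^2}{(n-k)\beta^{L+1}}\binom n{k-j}\Big/\binom w{k-j}.
\end{equation}
\end{Lemma}

\begin{proof}
Counting the pairs formed by a codeword and one of its $k$-subsets gives (\ref{eq:count}).

By averaging, some $(k-j)$-set lies in $M\ge|C|\binom w{k-j}/\binom n{k-j}$ codewords. Delete this set from them. We get $M$ subsets of a ground set of size $n-k+j$, each of density at least $\beta$. Draw $L+1$ of them independently and uniformly. By convexity, their expected intersection has size at least $(n-k)\beta^{L+1}$. The intersection has fewer than $j$ elements when the draws are distinct, and they fail to be distinct with probability at most $(L+1)^2/M$. Hence $(n-k)\beta^{L+1}\le j+n(L+1)^2/M$, which gives (\ref{eq:elias}).
\end{proof}

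We say that $t_\downarrow$ has \emph{profile} $f$ if $t_\downarrow(w)=nf(w/n)+o(n)$ uniformly in $w$, where $f$ is continuous and $0\le f(\theta)\le\theta$. We put
$$C(f)=\max_{0\le\theta\le1}R(\theta,\theta-f(\theta)).$$
The nonuniform codes of \cite{ZJB} for i.i.d.\ errors have profile $f(\theta)=p\theta$, and then $C(f)=C_Z(p)$. Uniform codes, which tolerate $pn$ errors at every weight, have profile $\min\{\theta,p\}$.

\begin{Theorem}[Upper bound]\label{thm:upper}
Let $t_\downarrow$ have profile $f$. If $\log L=o(n)$, the rate of codes that are $L$-list decodable against $t_\downarrow$ errors has upper limit at most $C(f)$. If $f(\theta)=p\theta$ with $0<p<1$ and $L$ is fixed, the upper limit is strictly less than $C_Z(p)$.
\end{Theorem}

\begin{proof}
Keeping only the codewords of the most frequent weight $w$ costs a factor of at most $n+1$. Pass to a subsequence along which the rate tends to its upper limit and $w/n\rightarrow\theta$. Put $\kappa=\theta-f(\theta)$. By (\ref{eq:count}), the limit is at most $R(\theta,\kappa)\le C(f)$.

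Now let $f(\theta)=p\theta$ and fix $L$. If $\theta\in\{0,1\}$, then $R(\theta,\kappa)=0$. Otherwise $0<\kappa<\theta<1$, and in Lemma~\ref{lem:upper} the ratio $j/n$ tends to some $\delta>0$. By (\ref{eq:elias}), the limit is at most $R(\theta,\kappa-\delta)<R(\theta,\kappa)\le C_Z(p)$.
\end{proof}

So the rate $C_Z(p)-\eps$ requires a list size that grows as $\eps\rightarrow0$. Our aim is a list size that does not grow with $n$.

\section{Diagonal Codes Construction}\label{sec:diagonal}

Throughout this section we fix $0<\kappa<\theta<1$ with $\theta$ rational, and $\eps>0$. Set
$$\Lambda=\lceil c(\theta,\kappa)\rceil+2,\qquad h=\lceil8/\eps\rceil,\qquad I=h\Lambda .$$
Choose an integer $D\ge2h\Lambda^2/\eps$ such that $T=(1-\theta)D$ is an integer and $T\ge I$. Set
$$\ell=hD+I,\qquad u_\tau=1-\tau/D\quad(0\le\tau\le T).$$
These constants depend only on $\theta,\kappa,\eps$.

Two more integers, $a\ge1$ and $g\ge0$, will be chosen later. The outer alphabet is $\Sigma=\{0,1\}^a$, and the inner length is $m=ahD$. We require
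\begin{equation}\label{eq:g}
\sum_{i=0}^g\binom mi\le2^a .
\end{equation}
For $\mathbf y,U\subseteq[m]$ we say that $\mathbf y$ \emph{fits} $U$ if $|\mathbf y\setminus U|\le g$, and we write
$$v(\mathbf y)=\max\{0,|\mathbf y|-g\}/m .$$
For the Z-channel we take $g=0$, so that fitting means inclusion and $v(\mathbf y)$ is the relative weight. Positive values of $g$ are needed only in Section~\ref{sec:extension}.

\subsection{The Inner Code}

One layer of the inner code removes $ah$ elements from the current set $U$. The choice is made by a \emph{label} $z=(z_1,\dots,z_I)\in\Sigma^I$. If $|U|=um$, a received block of relative weight $v$ reveals about $h\,c(u,v)$ symbols of information on this choice. Accordingly, let
$$J(u,v)=\min\big\{I,\ \max\{0,\lfloor h\,c(u,v)\rfloor-2\}\big\}.$$
The function $J$ is nonincreasing in $u$, and $J(u,0)=0$. The next lemma says that one labeling serves all received blocks at once.

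\begin{Lemma}\label{lem:inner}
For every $U\subseteq[m]$ with $|U|\ge ah$ there is a map
$$\varphi_U:\Sigma^I\rightarrow\{V\subseteq U:\ |V|=|U|-ah\}$$
with the following property. Let $\mathbf y\subseteq[m]$, let $1\le j\le J(|U|/m,v(\mathbf y))$, and fix $z_{j+1},\dots,z_I\in\Sigma$. Then $\mathbf y$ fits $\varphi_U(z_1,\dots,z_I)$ for at most $\ell$ choices of $(z_1,\dots,z_j)$.

All the maps $\varphi_U$ can be computed deterministically in time $2^{O(a)}$, where the implied constant depends only on $\theta,\kappa,\eps$.
\end{Lemma}

\begin{proof}
Choose the values of $\varphi_U$ independently and uniformly. Fix $\mathbf y$ and $j$ as in the statement, and write $u=|U|/m$ and $v=v(\mathbf y)$. A fixed set of $vm$ elements is contained in a random value $V$ with probability $0$ if it is not contained in $U$. Otherwise the probability is
$$\binom{|U|-vm}{ah}\Big/\binom{|U|}{ah}\le\Big(1-\frac vu\Big)^{ah}=2^{-ah\,c(u,v)} .$$
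If $\mathbf y$ fits $V$, then $V$ contains $\mathbf y\setminus F$ for some $F\subseteq\mathbf y$ of size $\min\{g,|\mathbf y|\}$. The set $\mathbf y\setminus F$ has $vm$ elements, and by (\ref{eq:g}) there are at most $2^a$ choices of $F$. Since $h\,c(u,v)\ge j+2$, we conclude that $\mathbf y$ fits $V$ with probability at most $2^{-a(j+1)}$.

A \emph{violation} consists of $\mathbf y$, $j$, a suffix $(z_{j+1},\dots,z_I)$, and $\ell+1$ distinct prefixes $(z_1,\dots,z_j)$ for each of which $\mathbf y$ fits $\varphi_U(z)$. There are at most $2^{m+aI}=2^{a\ell}$ choices of $\mathbf y$, $j$ and the suffix. The expected number of violations is therefore at most
$$2^{a\ell}\big(2^{aj}\,2^{-a(j+1)}\big)^{\ell+1}=2^{-a}<1 .$$

The expectation is a sum of $2^{O(a)}$ terms. Each term is a product of $\ell+1$ probabilities, which can be computed by enumerating subsets of $[m]$. This remains true after some values of $\varphi_U$ have been fixed. So we can fix the values one at a time without increasing the conditional expectation, and we end with no violation. Doing this for all $U$ takes time $2^{O(a)}$.
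\end{proof}

Note that $\ell$ does not depend on $a$. This allows us to choose the outer codes, and with them the alphabet, after $\ell$ is known.

The inner encoder takes $T$ labels $z_1,\dots,z_T$, where now $z_\tau=(z_{\tau,1},\dots,z_{\tau,I})\in\Sigma^I$. It computes
$$U_0=[m],\qquad U_\tau=\varphi_{U_{\tau-1}}(z_\tau)\quad(1\le\tau\le T),$$
and outputs $U_T$. We have $|U_\tau|=u_\tau m$, so the output has weight $\theta m$.

The quantity $J$ differs from block to block, but its average does not suffer from an uneven division of the errors.

\begin{Lemma}\label{lem:average}
Let $\theta\le u\le1$, and let $v_1,\dots,v_N\in[0,\theta]$ have mean at least $\kappa$. Then
$$\sum_{b=1}^NJ(u,v_b)\ge N\big(h\,c(u,\kappa)-3\big).$$
\end{Lemma}

\begin{proof}
The function $v\mapsto c(u,v)$ is convex, so it lies above its tangent at $\kappa$,
$$\psi(v)=c(u,\kappa)+\frac{v-\kappa}{(u-\kappa)\ln2}.$$
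For $v\le\theta\le u$ we have $\psi(v)\le c(\theta,\kappa)+1/\ln2\le\Lambda$, so $h\psi(v)\le I$. Hence
$$J(u,v)\ge\min\{I,\ h\,c(u,v)-3\}\ge h\psi(v)-3 .$$
Since $\psi$ is affine and increasing, summing over $b$ proves the lemma.
\end{proof}

\subsection{Construction}

We use two standard notions for a code over $\Sigma$ of length $B$. It is \emph{$(\alpha,\ell',L')$-list recoverable from erasures} if, whenever lists of at most $\ell'$ symbols are given at $\alpha B$ or more positions, at most $L'$ codewords agree with all the given lists. It is \emph{$(\alpha,\ell',L')$-list recoverable from errors} if, whenever lists of at most $\ell'$ symbols are given at some positions, at most $L'$ codewords agree with $\alpha B$ or more of them.

A codeword of our code consists of $N$ inner blocks, so its length is $Nm$. Write $z^b_{\tau,j}$ for the $j$th symbol of the $\tau$th label of block $b$. We say that this symbol lies on \emph{diagonal} $\tau-j$. The diagonals $d=0,1,\dots,T-I$ are complete: diagonal $d$ consists of the $NI$ symbols
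$$\mathbf s_d=\big(z^b_{d+j,\,j}:\ 1\le b\le N,\ 1\le j\le I\big).$$
All symbols on the other diagonals are set to zero. Fig.~\ref{fig:diag} shows the arrangement in one block.

\begin{figure}[!t]
\centering
\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|cccccc}
 &\tau=1&2&3&4&5&6\\ \hline
j=1&0&1&\mathbf 2&3&\cdot&\cdot\\
j=2&\cdot&0&1&\mathbf 2&3&\cdot\\
j=3&\cdot&\cdot&0&1&\mathbf 2&3
\end{array}$
\caption{The diagonals in one block for $T=6$ and $I=3$. Each column is a label, and a dot is a symbol fixed to zero. Once diagonals $0$ and $1$ are known, label $3$ has one unknown symbol and label $4$ has two. A block with $J=2$ resolves both labels up to a short list, and so supplies two symbols of diagonal $2$.}
\label{fig:diag}
\end{figure}

For $0\le d\le T-I$ let
$$\rho_d=\frac{h\,c(u_d,\kappa)-4}{I}.$$
Note that $\rho_d+1/I\le1$. If $\rho_d\le0$, let $C_d\subseteq\Sigma^{NI}$ consist of the zero word. Otherwise let $C_d\subseteq\Sigma^{NI}$ be a code of rate at least $\rho_d$ that is
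\begin{equation}\label{eq:outer}
(\rho_d+1/I,\ \ell^I,\ L_1)\textrm{-list recoverable}
\end{equation}
from erasures, or from errors, for some $L_1\ge1$.

A message is a tuple $(\mathbf s_0,\dots,\mathbf s_{T-I})\in C_0\times\dots\times C_{T-I}$. We write $\mathbf s_d$ on diagonal $d$ and apply the inner encoder to each block. The result $\mathbf x=(\mathbf x_1,\dots,\mathbf x_N)$ has weight $\theta Nm$. We call this a \emph{diagonal code}. For now we allow different messages to have the same encoding; this is repaired in Section~\ref{sec:asymptotic}.

\begin{Lemma}\label{lem:rate}
The number of messages is at least $2^{Nm(R(\theta,\kappa)-\eps)}$.
\end{Lemma}

\begin{proof}
For every $d$ we have $\log|C_d|\ge aN(h\,c(u_d,\kappa)-4)$. There are at most $D$ diagonals and $m=ahD$, so
$$\frac1{Nm}\sum_{d=0}^{T-I}\log|C_d|\ge\frac1D\sum_{d=1}^{T-I}c(u_d,\kappa)-\frac4h .$$
On $[u_d,u_{d-1}]$ we have $c(u,\kappa)\le c(u_d,\kappa)$. Also $u_{T-I}=\theta+I/D$, and $c(u,\kappa)\le\Lambda$ for $u\ge\theta$. By (\ref{eq:integral}), the right side is at least
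$$\int_{\theta+I/D}^1c(u,\kappa)\,du-\frac4h\ \ge\ R(\theta,\kappa)-\frac{h\Lambda^2}D-\frac4h .$$
Each of the last two terms is at most $\eps/2$.
\end{proof}

\subsection{Decoding Algorithm}

Let $\mathbf y=(\mathbf y_1,\dots,\mathbf y_N)$ be the received word. The decoder treats the diagonals $d=0,1,\dots,T-I$ in turn. Before stage $d$ it holds a set of \emph{hypotheses}, each of which assigns values to $\mathbf s_0,\dots,\mathbf s_{d-1}$. Initially there is one empty hypothesis. If $\rho_d\le0$, every hypothesis is extended by the zero word. Otherwise the decoder does the following for each hypothesis.

\begin{enumerate}
\item For each block $b$, the hypothesis determines the labels $z^b_1,\dots,z^b_d$, since all their symbols lie on diagonals below $d$. It therefore determines the set $U_d$ of this block. For the same reason it determines $z^b_{d+j,i}$ whenever $i>j$.
\item Put $J_b=J(u_d,v(\mathbf y_b))$. For $j=1,\dots,J_b$ in turn, take each candidate for $(z^b_{d+1},\dots,z^b_{d+j-1})$, and try all values of the $j$ remaining symbols of $z^b_{d+j}$. Keep those for which $\mathbf y_b$ fits the resulting set $U_{d+j}$.
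\item For $1\le j\le J_b$, let $S_{b,j}$ be the set of values that $z^b_{d+j,j}$ takes among the final candidates of block $b$.
\item Run the list recovery algorithm of $C_d$ on the lists $S_{b,j}$, and extend the hypothesis by each of the at most $L_1$ codewords that it returns. Discard the hypothesis if fewer than $(\rho_d+1/I)NI$ lists are given.
\end{enumerate}
After the last stage the hypotheses are messages, and they form the output.

\begin{Theorem}\label{thm:decode}
The decoder outputs at most $L_1^T$ messages. Let $\mathbf x$ be the encoding of a message, let $G$ be the set of blocks $b$ for which $\mathbf y_b$ fits $\mathbf x_b$, and suppose that
\begin{equation}\label{eq:budget}
\sum_{b\in G}v(\mathbf y_b)\ge\kappa N .
\end{equation}
If $G=[N]$, or if the outer codes are list recoverable from errors, then the output contains this message.
\end{Theorem}

\begin{proof}
We first check that the lists are short, whatever the hypothesis is. In round $j$ of step 2 we have
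$$j\le J(u_d,v(\mathbf y_b))\le J(u_{d+j-1},v(\mathbf y_b)).$$
So Lemma~\ref{lem:inner} applies with $U=U_{d+j-1}$, and each candidate has at most $\ell$ extensions. It follows that $|S_{b,j}|\le\ell^I$. By (\ref{eq:outer}), each stage multiplies the number of hypotheses by at most $L_1$, and there are at most $T$ stages.

Next we show by induction on $d$ that the correct hypothesis survives. Suppose that it is present before stage $d$ and that $\rho_d>0$. Let $b\in G$. Every set $U_\tau$ that the encoder computed in block $b$ contains $\mathbf x_b$, so $\mathbf y_b$ fits all of them. The true labels are therefore never discarded in step 2, and all $J_b$ lists of this block contain the true symbols.

Put $v_b=v(\mathbf y_b)$ for $b\in G$ and $v_b=0$ otherwise. For $b\in G$ we have $|\mathbf y_b|\le\theta m+g$, so every $v_b$ lies in $[0,\theta]$. By (\ref{eq:budget}) and Lemma~\ref{lem:average}, the number of correct lists is at least
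$$\sum_{b=1}^NJ(u_d,v_b)\ge N\big(h\,c(u_d,\kappa)-3\big)=\Big(\rho_d+\frac1I\Big)NI .$$
If $G=[N]$, there are no incorrect lists. So under either assumption of the theorem, step 4 returns the true $\mathbf s_d$.
\end{proof}

\section{Outer Codes}\label{sec:outer}

Hemenway and Wootters \cite{HW} constructed codes of any rate that are list recoverable from erasures in linear time. We need several such codes, of different rates, with a common alphabet and a common dense set of lengths. We therefore give a proof. It uses their method of equivalence classes, applied to the folded Tanner codes of Roth and Skachek \cite{RS}.

\begin{Lemma}\label{lem:local}
Let $\ell'\ge1$, $\xi>0$ and $r=\lceil(\ell'+1)/\xi\rceil$. For every $\Delta$, every sufficiently large prime power $q$ and every $1\le k\le\Delta$, there is a linear $[\Delta,k]$ MDS code over $\F_q$ with the following property. If lists of at most $\ell'$ symbols are given at $k+\xi\Delta$ or more positions, then at most $(\ell')^r$ codewords agree with all of them.
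\end{Lemma}

\begin{proof}
Choose a uniformly random $k\times\Delta$ generator matrix. It generates an MDS code with probability tending to $1$ as $q\rightarrow\infty$. Linearly independent messages have independent uniform encodings. So the probability that some admissible system of lists agrees with the encodings of $r$ linearly independent messages is at most
$$2^\Delta q^{\ell'\Delta}\,q^{kr}\,(\ell')^{r\Delta}q^{-r(k+\xi\Delta)}\le\big(2(\ell')^r/q\big)^\Delta,$$
which tends to $0$. Fix an MDS code for which this does not happen.

The codewords that agree with a system of lists span a space of dimension less than $r$. Since the code is MDS, this space projects injectively to the listed positions, and hence to some set of fewer than $r$ listed positions. This gives the bound $(\ell')^r$.
\end{proof}

\begin{Lemma}\label{lem:outer}
For every $\ell'\ge1$ and $0<\eta<1$ there are integers $a$ and $L_1$ with the following property. For every perfect square $B$ and every $0<\rho\le1-\eta$, there is an $\F_2$-linear code of length $B$ and rate at least $\rho$ over $\{0,1\}^a$ that is $(\rho+\eta,\ell',L_1)$-list recoverable from erasures. It can be constructed in time $O(B^3)$, encoded in time $O(B^2)$ and list recovered in time $O(B)$, all deterministically.
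\end{Lemma}

\begin{proof}
Put $\xi=\eta/5$, take $r$ from Lemma~\ref{lem:local}, and set
$$L_0=(\ell')^r,\quad K=L_0^{L_0},\quad\mu=\frac{\xi^3}{4K},\quad\lambda=\frac\mu2 .$$

\emph{The graph.} For every square $B$, the Margulis--Gabber--Galil graph is an explicit $8$-regular multigraph on $B$ vertices whose nontrivial eigenvalues are at most $5\sqrt2$ in absolute value \cite[Sec.~8]{HLW}. Take the bipartite double cover of a fixed large power of it. This is a $\Delta$-regular bipartite multigraph with $B$ vertices on each side, whose second singular value is at most $\lambda\Delta$. Here $\Delta\ge1/\xi$ does not depend on $B$. We use two properties of it.

\begin{enumerate}
\item[(a)] For a set $A$ of right vertices, at most $\lambda^2B/\xi^2$ left vertices have fewer than $(|A|/B-\xi)\Delta$ edges to $A$.
\item[(b)] Let $F$ be a nonempty set of edges such that every vertex touched by $F$ meets at least $\nu\Delta$ edges of $F$. Then $F$ touches at least $(\nu-\lambda)B$ vertices on one of the two sides.
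\end{enumerate}
Property (a) holds because the squared deviations of the degrees into $A$ from their mean add up to at most $\lambda^2\Delta^2B$. For (b), let $s$ be the larger of the numbers of touched vertices on the two sides. The expander mixing lemma gives $\nu\Delta s\le|F|\le\Delta(s^2/B+\lambda s)$.

\emph{The code.} Let $q\ge\Delta$ be a power of two that is large enough for Lemma~\ref{lem:local}, and let $a=\Delta\log q$. Put $k=\lceil(\rho+\xi)\Delta\rceil\le(\rho+2\xi)\Delta$. We label the edges by elements of $\F_q$, and call the $\Delta$ symbols at a vertex its \emph{view}. Each left view must lie in the $[\Delta,k]$ code of Lemma~\ref{lem:local}. Each right view must lie in a Reed--Solomon code with $\lfloor\xi\Delta\rfloor$ check symbols. Both local codes correct $\xi\Delta$ erasures. The valid labelings form a space of dimension at least $B(k-\xi\Delta)\ge\rho\Delta B$. The codeword is the sequence of the $B$ right views, so the rate is at least $\rho$. Gaussian elimination gives a systematic generator matrix in time $O(B^3)$.

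\emph{Local lists.} Suppose that lists are given on a set $A$ of at least $(\rho+5\xi)B$ right vertices. Call a left vertex \emph{good} if it has at least $(\rho+4\xi)\Delta$ edges to $A$. By (a), at most $\lambda^2B/\xi^2\le\xi^2B/4$ left vertices are not good. Every edge at $A$ has at most $\ell'$ possible symbols. By Lemma~\ref{lem:local}, every good vertex therefore has a list of at most $L_0$ possible views. So does every vertex of $A$.

Let $E$ be the set of edges between the good vertices and $A$. An edge of $E$ partitions the list of each of its endpoints according to the symbol on that edge. At each vertex, group the edges of $E$ into \emph{classes} according to the partition that they induce. There are at most $K$ classes at a vertex. In a codeword that agrees with the lists, the symbol on one edge of a class determines the symbols on all the others.

\emph{Guessing.} As long as some nonempty class has fewer than $\mu\Delta$ edges, delete its edges from $E$. This deletes at most $2K\mu\Delta B$ edges. Call two remaining edges adjacent if they share a class, and consider the connected components of this relation. Each component satisfies the hypothesis of (b) with $\nu=\mu$, so it has at least $\mu^2\Delta B/2$ edges. Hence there are at most $2/\mu^2$ components. Guess the symbol on one edge of each. There are at most $L_1=q^{\lceil2/\mu^2\rceil}$ guesses, and each guess determines all the remaining edges of $E$.

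\emph{Completion.} A good vertex that lost at most $2\xi\Delta$ edges still has at least $k$ known edges, which determine its view. The number of left vertices whose views are not determined in this way is at most
$$\xi^2B/4+K\mu B/\xi=\xi^2B/2 .$$
Now fill in the erasures at any vertex that has at most $\xi\Delta$ unknown edges, for as long as this is possible. Suppose that a nonempty set $F$ of unknown edges is left. Every vertex that it touches meets more than $\xi\Delta$ of its edges, and $|F|\le\xi^2\Delta B/2$. So $F$ touches at most $\xi B/2$ vertices on each side, which contradicts (b) with $\nu=\xi$.

Each guess therefore leads to at most one codeword, which we check against the lists. All local computations take constant time. The deletion, the propagation of the guesses and the completion take time $O(B)$ when they are implemented with queues.
\end{proof}

\section{Asymptotic Performance}\label{sec:asymptotic}

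\subsection{Constant-Weight Codes}

We can now show that the counting bound (\ref{eq:count}) is attained in the exponent, for all parameters, by explicit codes with bounded lists.

\begin{Theorem}\label{thm:main}
For all $0<\kappa<\theta<1$ and $\eps>0$ there is an integer $L$ with the following property. Let $w=\theta n+o(n)$. For all sufficiently large $n$ there is an $(n,w,\lceil\kappa n\rceil,L)$-code of rate at least $R(\theta,\kappa)-\eps$ that can be constructed in time $O(n^3)$ and encoded in time $O(n^2)$. Given a word $\mathbf y$ of weight at least $\kappa n$, its decoder finds in time $O(n)$ a list of at most $L$ messages, which includes every message whose codeword contains $\mathbf y$. All three algorithms are deterministic.
\end{Theorem}

\begin{proof}
Choose $0<\zeta<\min\{\kappa/4,\eps/6\}$ and a rational $\theta'$ with
$$|\theta'-\theta|\le\tfrac12\zeta\min\{\theta,1-\theta\},$$
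and put $\kappa'=\kappa-4\zeta$. Then $0<\kappa'<\theta'<1$. Take $\zeta$ so small that $R(\theta',\kappa')\ge R(\theta,\kappa)-\eps/3$.

Consider the diagonal code for $(\theta',\kappa',\eps/3)$ with $g=0$. Take $a$ and the outer codes from Lemma~\ref{lem:outer} with $\ell'=\ell^I$ and $\eta=1/I$. Then $a$, $m$ and $L_1$ are constants. The outer length $NI$ must be a square, so we use $N=Is^2$ with $s$ an integer. The ratio of consecutive available lengths $n'=Nm$ tends to $1$. For large $n$ we can therefore arrange that
$$(1-2\zeta)n\le n'\le(1-\zeta)n .$$
We place the diagonal code on the first $n'$ coordinates. By Lemma~\ref{lem:rate}, and because $R(\theta,\kappa)\le1$, the number of messages is at least $2^{n(R(\theta,\kappa)-\eps)}$. Messages are identified with bit strings through the systematic positions of the outer codes.

The decoder ignores the last $n-n'$ coordinates. If $\mathbf y\subseteq\mathbf x$ and $|\mathbf y|\ge\kappa n$, then $\mathbf y$ has at least $(\kappa-2\zeta)n\ge\kappa'n'$ ones in the first $n'$ coordinates, and every block of $\mathbf y$ fits the corresponding block of $\mathbf x$. So Theorem~\ref{thm:decode} applies with $L=L_1^T$. There are boundedly many stages and hypotheses. Steps 1--3 take constant time per block, and step 4 takes linear time.

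It remains to fix the weight and to make the encoder injective. By the choice of $\theta'$, the number $w-\theta'n'$ lies strictly between $0$ and $n-n'$ for large $n$. So there are at least $n-n'\ge L$ words of length $n-n'$ with this weight. Fix $L$ of them. After computing the first $n'$ coordinates $\mathbf x'$, the encoder runs the decoder of the diagonal code on $\mathbf x'$ itself. By Theorem~\ref{thm:decode} the message appears in the output, say in position $i\le L$. The encoder appends the $i$th of the fixed words. Distinct messages with the same $\mathbf x'$ have distinct positions, so their codewords are distinct. Every codeword has weight $w$.
\end{proof}

\subsection{Nonuniform Codes}

\begin{Theorem}[Lower bound]\label{thm:nonuniform}
Let $t_\downarrow$ have profile $f$, and let $\eps>0$. There is an integer $L$ such that for all sufficiently large $n$ there is a code of rate at least $C(f)-\eps$ that is $L$-list decodable against $t_\downarrow$ errors. It has deterministic construction, encoding and list decoding algorithms with running times $O(n^3)$, $O(n^2)$ and $O(n)$. In particular, if $t_\downarrow(w)=pw+o(n)$, the rate is at least $C_Z(p)-\eps$.
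\end{Theorem}

\begin{proof}
We may assume that $C(f)>0$. Let $\theta$ attain the maximum that defines $C(f)$. Then $0<\theta<1$ and $\theta-f(\theta)>0$. Choose $0<\kappa<\theta-f(\theta)$ with $R(\theta,\kappa)\ge C(f)-\eps/2$, and apply Theorem~\ref{thm:main} with $\eps/2$ and $w=\lfloor\theta n\rfloor$. For large $n$ we have $w-t_\downarrow(w)\ge\kappa n$.
\end{proof}

By Theorem~\ref{thm:upper}, the value $C(f)$ cannot be improved, even with lists of subexponential size and unlimited computation.

\subsection{Worst-Case Reliability}

Nonuniform codes were designed to guarantee a small failure probability for \emph{every} stored word under i.i.d.\ errors. Under list decoding, a failure means that the stored message is missing from the output. For a channel $W$ and a bounded list size, the failure probability at rate $R_0$ cannot decay with an exponent larger than the sphere-packing exponent \cite{SGB}
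$$E_{\rm sp}(R_0)=\max_P\ \min_{V:\ \mathsf I(P,V)\le R_0}\mathsf D(V\|W\,|\,P).$$
Here $\mathsf I$ denotes mutual information and $\mathsf D$ denotes divergence. Diagonal codes attain this exponent at every rate.

\begin{Theorem}\label{thm:exponent}
Let $W$ be the Z-channel with crossover probability $0<p<1$. Let $0<R_0<C_Z(p)$ and $\eps>0$. For suitable parameters, the codes of Theorem~\ref{thm:main} have rate at least $R_0$, and for large $n$ every codeword has failure probability at most $2^{-n(E_{\rm sp}(R_0)-\eps)}$.
\end{Theorem}

\begin{proof}
Let $P$ attain the maximum, and let $\theta=P(1)$. Since $E_{\rm sp}(R_0)>0$, we have $0<\theta<1$. The divergence is finite only if $V$ is a Z-channel. If its crossover probability is $p'$, the divergence is $\theta\,\mathsf D(p'\|p)$ and the mutual information is $R(\theta,(1-p')\theta)$, which is strictly decreasing in $p'$. Hence $E_{\rm sp}(R_0)=\theta\,\mathsf D(p^*\|p)$, where $p^*>p$ satisfies $R(\theta,(1-p^*)\theta)=R_0$.

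Choose $p<p'<p^*$ with $\theta\,\mathsf D(p'\|p)>E_{\rm sp}(R_0)-\eps$, and put $\kappa=(1-p')\theta$. Then $R(\theta,\kappa)>R_0$, so Theorem~\ref{thm:main} gives codes of rate at least $R_0$ and weight $\lfloor\theta n\rfloor$. The decoder fails only if fewer than $\kappa n$ ones survive. By the Chernoff bound, this has probability at most $2^{-n\theta\mathsf D(p'\|p)+o(n)}$.
\end{proof}

\subsection{Comparison of Asymptotic Performances}

\begin{table}[!t]
\centering
\caption{Codes for the error profile $f(\theta)=p\theta$}
\label{tab:compare}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|l|}
\hline
Method & Rate & List & Explicit & Decoder\\ \hline
Gilbert bound \cite{ZJB} & $R_G(p)$ & $1$ & no & exhaustive\\ \hline
Random coding \cite{ZBJ,PZ} & $C_Z(p)-\eps$ & $O(1)$ & no & exhaustive\\ \hline
Diagonal codes & $C_Z(p)-\eps$ & $O(1)$ & yes & $O(n)$\\ \hline
\end{tabular}
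\end{table}

Table~\ref{tab:compare} compares Theorem~\ref{thm:nonuniform} with the existence results. The lower bound of \cite{ZJB} is
$$R_G(p)=\max_{0\le\theta\le1-p}\Big[H(\theta)-\theta H(p)-(1-\theta)H\Big(\frac{p\theta}{1-\theta}\Big)\Big].$$
The bracket is the mutual information of two bits of mean $\theta$ whose correlation coefficient $(1-p-\theta)/(1-\theta)$ lies in $[0,1-p]$. Bounding it by the $\chi^2$-divergence gives $R_G(p)\le(1-p)^2\log e$. In contrast, $C_Z(p)\sim(1-p)(\log e)/e$ as $p\rightarrow1$. So the ratio between the rate of diagonal codes and $R_G(p)$ is unbounded.

\section{Extension to Binary Asymmetric Channels and Multilevel Cells}\label{sec:extension}

\subsection{Errors in Both Directions}

The decoder of Theorem~\ref{thm:main} trusts every received $1$. We now show that the same rate can be approached when a constant fraction of the coordinates may also suffer $0\rightarrow1$ errors. We use the following result on folded Reed--Solomon codes. The algorithm is that of Guruswami and Wang, which finds an affine space of bounded dimension that contains the list. The bound on the list size is due to Kopparty, Ron-Zewi, Saraf and Wootters.

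\begin{Theorem}[\cite{GW,KRSW}]\label{thm:frs}
For every $\ell'\ge2$ and $0<\eta<1$ there are integers $s$ and $L_1=(\ell'/\eta)^{O(\eta^{-1}\log(\ell'/\eta))}$ with the following property. Let $B$ be sufficiently large, let $q>sB$ be a prime power, and let $0<\rho\le1-\eta$. Then the $s$-folded Reed--Solomon code of length $B$ over $\F_q^s$ and of dimension $\lceil\rho sB\rceil$ over $\F_q$ is $(\rho+\eta,\ell',L_1)$-list recoverable from errors, deterministically and in time polynomial in $q$.
\end{Theorem}

\begin{Theorem}\label{thm:twosided}
For all $0<\kappa<\theta<1$ and $\eps>0$ there are $\gamma>0$ and $L$ with the following property. Let $w=\theta n+o(n)$. For all sufficiently large $n$ there is a code of length $n$, constant weight $w$ and rate at least $R(\theta,\kappa)-\eps$, whose decoder maps any word $\mathbf y$ to at most $L$ messages. These include every message whose codeword $\mathbf x$ satisfies
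$$|\mathbf x\cap\mathbf y|\ge\kappa n\quad\textrm{and}\quad|\mathbf y\setminus\mathbf x|\le\gamma n .$$
Construction, encoding and decoding take deterministic polynomial time. For fixed $\theta,\kappa$ and $\eps\rightarrow0$, one can take $\gamma=\Omega(\eps^5)$ and $L=\exp(\eps^{-O(1)})$.
\end{Theorem}

\begin{proof}
Choose $\zeta,\theta',\kappa'$ as in the proof of Theorem~\ref{thm:main}. Use the diagonal code for $(\theta',\kappa',\eps/3)$ with the outer codes of Theorem~\ref{thm:frs}, where $\ell'=\ell^I$, $\eta=1/I$, and $q$ is the least power of two above $sNI$. Now $a=s\log q=\Theta(\log N)$. So the inner maps, and steps 1--3 of the decoder, take time $N2^{O(a)}$, which is polynomial. The ratio of consecutive available lengths $n'=Nm$ again tends to $1$. We choose $n'$ and complete the codewords as before.

Choose $0<\gamma_1\le\zeta$ with $H(\gamma_1)\le1/(hD)$, and put
$$g=\lfloor\gamma_1m\rfloor,\qquad\gamma=\gamma_1\zeta/2 .$$
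Condition (\ref{eq:g}) holds, because its left side is at most $2^{mH(\gamma_1)}\le2^a$.

Let $G$ be the set of blocks in which $\mathbf y_b$ fits $\mathbf x_b$. Each other block has more than $\gamma_1m$ errors of type $0\rightarrow1$. Since $\gamma n\le\gamma_1\zeta n'$, there are at most $\zeta N$ such blocks. The first $n'$ coordinates of $\mathbf y$ contain at least $(\kappa-2\zeta)n'$ ones. Hence
$$\sum_{b\in G}v(\mathbf y_b)\ge(\kappa-2\zeta)N-\zeta N-\gamma_1N\ge\kappa'N,$$
and Theorem~\ref{thm:decode} applies with $L=L_1^T$.

For the last statement, note that $R$ is Lipschitz near $(\theta,\kappa)$. So we can take $\zeta=\Theta(\eps)$ and a rational $\theta'$ with denominator $O(1/\eps)$. Then $h,I=O(1/\eps)$, $D=O(\eps^{-2})$ and $\ell=O(\eps^{-3})$, and we can take $\gamma_1=\Omega(\eps^4)$. The bounds on $\gamma$ and $L$ follow.
\end{proof}

Consider nonuniform codes in which a word of weight $w$ must tolerate $p_\downarrow w$ errors of type $1\rightarrow0$ together with $p_\uparrow(n-w)$ errors of type $0\rightarrow1$. By Theorem~\ref{thm:upper}, their rate under list decoding is at most $C_Z(p_\downarrow)$. For fixed $p_\downarrow$, Theorem~\ref{thm:twosided} gives explicit codes whose rate is within $O(p_\uparrow^{1/5})$ of this bound as $p_\uparrow\rightarrow0$.

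\subsection{Multilevel Cells}

Suppose that a cell stores a level in $\{0,\dots,Q-1\}$ and that levels can only fall. For a word $\mathbf x$ let $X_j=\{i:x_i\ge j\}$, and define $Y_j$ in the same way for the received word $\mathbf y$. Fix
$$1=\theta_0>\theta_1>\dots>\theta_{Q-1},\qquad\kappa_1\ge\dots\ge\kappa_{Q-1}>0,$$
with $\kappa_j<\theta_j$. We consider codewords with $|X_j|=w_j=\lfloor\theta_jn\rfloor$. The adversary may produce any $\mathbf y\le\mathbf x$ with $|Y_j|\ge\kappa_jn$ for all $j$. In other words, there is a separate budget for the number of cells that fall below each read threshold.

\begin{Theorem}\label{thm:multi}
In this model, the largest asymptotic rate with lists of size $2^{o(n)}$ is
$$\sum_{j=1}^{Q-1}\theta_{j-1}\,R\Big(\frac{\theta_j}{\theta_{j-1}},\frac{\kappa_j}{\theta_{j-1}}\Big)$$
bits per cell. Every smaller rate is achieved by codes with bounded list size and with deterministic algorithms as in Theorem~\ref{thm:main}.
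\end{Theorem}

\begin{proof}
Choose $X_1,X_2,\dots$ in turn. Identify $X_{j-1}$ with $[w_{j-1}]$ in increasing order, and let $X_j\subseteq X_{j-1}$ be a codeword of the code of Theorem~\ref{thm:main} with length $w_{j-1}$, weight $w_j$ and parameters $(\theta_j/\theta_{j-1},\kappa_j/\theta_{j-1})$. We have $Y_j\subseteq X_j$ and $|Y_j|\ge(\kappa_j/\theta_{j-1})w_{j-1}$. So each candidate for $X_{j-1}$ yields a bounded list of candidates for $X_j$, and the correct candidates survive.

To continue with a candidate message, the decoder needs its codeword. The diagonal part is computed in linear time from the outer codewords, which the decoder has found. For the appended word it tries all $L$ possibilities. So decoding takes linear time, and the final list is bounded.

For the converse, let $k_j=\lceil\kappa_jn\rceil$ and consider the words $\mathbf y$ with $|Y_j|=k_j$ for all $j$. Choosing $X_1,X_2,\dots$ in turn shows that the fraction of words $\mathbf x$ of the given composition that lie above a fixed $\mathbf y$ is
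$$\pi=\prod_{j=1}^{Q-1}\frac{\binom{w_{j-1}-k_j}{w_j-k_j}}{\binom{w_{j-1}}{w_j}}=\prod_{j=1}^{Q-1}\frac{\binom{w_j}{k_j}}{\binom{w_{j-1}}{k_j}} .$$
By symmetry, a uniformly random $\mathbf y$ lies below each fixed $\mathbf x$ with probability $\pi$. So a code with list size $L$ has at most $L/\pi$ words, which gives the stated rate.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

With lists of constant size, worst-case asymmetric errors cost no more rate than random ones, and we have shown that this remains true for explicit codes with linear-time decoding. The proof uses the asymmetry in one essential place: a surviving $1$ belongs to every set in the chain $U_0\supseteq U_1\supseteq\dots\supseteq U_T$, so all layers of a block see the same received weight.

Several questions remain. Our list sizes are large constants, whereas random codes have lists of size $O(1/\eps)$ and Lemma~\ref{lem:upper} forces only $\Omega(\log(1/\eps))$. The constants in the running times are also large, so the codes are not practical as they stand. The best rate for unique decoding is still unknown. Finally, a false $1$ can leave the chain at a layer of the adversary's choice. For this reason our method tolerates only a small fraction of $0\rightarrow1$ errors, and it does not settle efficient list decoding up to capacity for symmetric errors.

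\end{document}
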